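\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcounter{pph}[section]
\renewcommand{\thepph}{\thesection.\arabic{pph}}
\newcommand{\pph}[1]{\par\medskip\refstepcounter{pph}\noindent\textbf{\thepph.\quad #1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textbf{Proof.}\ }
\newcommand{\Case}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[2]{\par\smallskip(#1)\ \emph{#2}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{D3 equations of geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Golyshev \cite{Go} showed that exactly 17 of his $(N,d)$-modular variations are of type D3, one for each family of Fano 3-folds of Picard rank 1. Modularity was a hypothesis there. Mirror symmetry in its general form predicts only that a counting equation comes from geometry. This paper removes the hypothesis and solves the problem behind it: \emph{list all irreducible variations of type D3 that are of geometric origin.}

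The answer consists of hypergeometric variations, one series of quadratic pullbacks of them, and 27 further variations, all of which are modular. We assume nothing about the field generated by the monodromy traces. Most of the work concerns operators whose matrix has a repeated eigenvalue, as 13 of the 17 Fano operators do. For these the trace field can have arbitrarily large degree.

Section 1 states the theorem and compares it with earlier lists. In section 2 we attach a hyperbolic cone metric to each Galois conjugate of a geometric D3 variation, and show that certain traces are cyclotomic. Section 3 compares these metrics and bounds the number of variations. In section 4 we identify the operators. Section 5 says what remains open.

\section{D3 equations and the list.}

\pph{The second order equation.} A D3 operator is built from six rational numbers $a_{ij}$ \cite[\S2]{Go}. By \cite[\S5]{GV}, giving these is the same as giving two polynomials
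$$F=z^4+\alpha_3z^3+\alpha_2z^2+\alpha_1z+\alpha_0,\qquad G=z^2+\beta_1z+\beta_0$$
over $\Q$. Here $F$ is the characteristic polynomial of the matrix. With $D=t\,d/dt$, the operator is
\begin{multline*}
D^3+t(D+\tfrac12)\bigl(\alpha_3(D^2+D)+\beta_1\bigr)+t^2(D+1)\bigl(\alpha_2(D+1)^2+\beta_0\bigr)\\
+\alpha_1t^3(D+1)(D+\tfrac32)(D+2)+\alpha_0t^4(D+1)(D+2)(D+3).
\end{multline*}
In the coordinate $z=1/t$, its variation is the symmetric square of
\begin{equation}\label{ode}
Fw''+\tfrac12F'w'+\tfrac14Gw=0 .
\end{equation}
The exponents of \eqref{ode} are $0,\frac12$ at a simple root of $F$ and $\frac12,\frac12$ at infinity. A ratio of two independent solutions is a \emph{Schwarz map}. If $\rho$ is its monodromy, with values in $PGL_2(\C)$, then the D3 local system is $\ad\rho$ twisted by $\sqrt F$.

If $F$ has one double root and two simple ones, we move the double root to $0$ and write $F=z^2(z^2-2pz+r)$, $G=z^2-2qz-r\theta^2$. The exponents at $0$ are $\pm\theta/2$, and the operator is
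$$L(p,q,r;\theta)=D^3-t(2D+1)(pD^2+pD+q)+rt^2(D+1)\bigl((D+1)^2-\theta^2\bigr).$$

\pph{Definition.} Variations are considered up to isomorphism on a Zariski open set. Two are \emph{equivalent} if they differ by a complex affine change of $z$. A variation is \emph{of geometric origin} if it is a subquotient of the Gauss--Manin connection of a smooth projective family. A D3 operator is \emph{modular} if $j(\tau(z))$ is algebraic in $z$ for some Schwarz map $\tau$.

\pph{Theorem.}\label{main} \emph{An irreducible variation of type D3 is of geometric origin if and only if it is equivalent to the variation of one of the following operators:}
\begin{enumerate}
\item[(i)] \emph{those for which $F$ has exactly two distinct roots and \eqref{ode} is Fuchsian with rational exponents (the hypergeometric case);}
\item[(ii)] $D^3-t^2(D+1)\bigl((D+1)^2-\theta^2\bigr)$, \emph{with $\theta\in\Q$, $0\le\theta<1$;}
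\item[(iii)] \emph{the $16$ operators of table \ref{t1} and the $11$ operators of table \ref{t2}.}
\end{enumerate}
\emph{The $27$ operators in} (iii) \emph{are modular and pairwise inequivalent.}

\pph{Operators $L(p,q,r;\theta)$.}\label{t1}
\begin{center}
\begin{tabular}{c|lll}
$\theta$ & \multicolumn{3}{c}{$(p,q,r)$}\\ \hline
$0$ & $(17,5,1)$ & $(12,4,16)$ & $(10,4,64)$\\
 & $(9,3,-27)$ & $(7,3,81)$ & $(11,5,125)$\\ \hline
$1/4$ & $(6,2,-64)$ & $(14,6,192)$ &\\ \hline
$1/3$ & $(13,4,-27)$ & $(20,8,432)$ &\\ \hline
$1/2$ & $(22,6,-16)$ & $(14,4,-128)$ & $(20,6,144)$\\
 & $(34,12,1152)$ & $(24,8,512)$ & $(18,6,432)$
\end{tabular}
\end{center}

\pph{Operators with four simple roots.}\label{t2}
\begin{center}
\begin{tabular}{l|l|l}
$F$ & $G$ & origin\\ \hline
$z^4-2pz^2+r$ & $z^2+2p-8q$ & the six triples with $\theta=1/2$\\
$z^4-108z$ & $z^2$ & $(N,d)=(3,3)$\\
$z^4-256$ & $z^2$ & $(N,d)=(2,4)$\\
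$z^4-4z^3-88z^2-300z-304$ & $z^2-8$ & level 11\\
$z^4-2z^3-59z^2-136z-80$ & $z^2-5$ & level 14\\
$z^4-2z^3-43z^2-156z-216$ & $z^2-5$ & level 15
\end{tabular}
\end{center}

\pph{Earlier lists.} The new assertion is completeness. Of the 17 operators in \cite{Go}, four fall under (i), four under (ii) and nine under (iii). Table \ref{t2} is, up to equivalence, the list that Golyshev and Vlasenko \cite{GV} obtained by computer from a multiplicativity condition on $q$-expansions. Fifteen entries of table \ref{t1} come from the searches for integral Ap\'ery-like sequences by Zagier, Almkvist--Zudilin and Cooper; see \cite{Za,AvSZ,Co1,Co2}. The entry $(20,8,432)$ is not among their sporadic sequences.

For equations with four singular points, geometric origin does not imply modularity in general \cite{BM}. So the absence of such examples in (iii) needs proof.

\section{Galois conjugates and cone metrics.}

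In sections 2 and 3 the variation is irreducible and of geometric origin, and $F$ has at least three distinct roots. We allow complex coefficients and say when rationality is used. The image of $\rho$ is Zariski dense, because $\ad\rho$ is irreducible and the monodromy $T$ at infinity is parabolic.

Let $K\subset\C$ be the field generated by the traces of $\ad\rho$. For $\gamma\in\Aut\C$, the conjugacy class of $\gamma\rho$ depends only on $\sigma=\gamma|_K$. We denote it by $\rho_\sigma$.

The next proposition is a degree count of the kind familiar from Beauville's families \cite{Be}. The maps $f_\sigma$ play the role of the modular embeddings of Cohen and Wolfart \cite{CW}.

\pph{Proposition.}\label{hodge} \emph{The field $K$ is a totally real number field, and the traces of lifts of $\rho$ to $SL_2$ are algebraic integers. Each $\rho_\sigma$ is the monodromy of a multivalued holomorphic map $f_\sigma$ to the upper halfplane. The metric $\mu_\sigma=|df_\sigma|/\im f_\sigma$ has a cusp at infinity and cone angle $\pi$ at each simple root. At a double root it has cone angle $2\pi\theta_\sigma$, with $\theta_\sigma\in\Q\cap[0,1)$, where angle $0$ means a cusp. It has no other singularities.}

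\pf A quadratic twist preserves geometric origin. So $\ad\rho$ is a summand of some $R^i\pi_*\C$, and then so is every $\ad\rho_\sigma$. It follows that $K$ is a number field, that all eigenvalues are algebraic integers, and that the local monodromies are quasiunipotent.

By \cite[1.13]{De}, $\ad\rho_\sigma$ carries a polarized complex variation of Hodge structure, unique up to a shift of indices. The bracket $\Lambda^2\ad\rho_\sigma\to\ad\rho_\sigma$ is an isomorphism, so after a shift it respects the Hodge decomposition. That decomposition is then a grading of $\mathfrak{sl}_2$.

Since $T$ is parabolic, the polarization is indefinite. Hence the grading is nontrivial, $\rho_\sigma$ can be conjugated into $PGL_2(\R)$, and the polarization is then a multiple of $\tr(X\bar Y)$. The top Hodge piece is a nilpotent line that varies holomorphically, and the polarization does not vanish on it. It therefore defines a non-real point $f_\sigma$ of $\mathbb P^1$, which we may take in the upper halfplane. By irreducibility $f_\sigma$ is not constant.

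Let $x$ be a local coordinate at a point $P$. If the local monodromy has finite order, then in a suitable disc model $f_\sigma=x^{\alpha_P}\cdot(\text{unit})$ with $\alpha_P>0$ rational. If it is parabolic, then $e^{2\pi if_\sigma}=x\cdot(\text{unit})$ in a suitable halfplane model, and we put $\alpha_P=0$. Both facts follow from the removable singularity theorem. As $\alpha_\infty=0$, the Gauss--Bonnet formula gives
$$\sum_{P\ne\infty}(1-\alpha_P)>1 .$$
Now $\alpha_P\in\{\frac12,\frac32,\dots\}$ at a simple root, and $\alpha_P\in\{1,2,\dots\}$ away from the roots. The inequality forces all these numbers to be minimal, and forces $\alpha_P<1$ at a double root. \qed

\pph{Reduced equations.} Call \eqref{ode} \emph{reduced} if $F$ has four simple roots, or if it corresponds to $L(p,q,r;\theta)$ with $0\le\theta<1$. The functions $F^{-1/4}(f_\sigma')^{-1/2}$ and $F^{-1/4}(f_\sigma')^{-1/2}f_\sigma$ satisfy a Fuchsian equation $\E_\sigma$. Its exponents show that it has the form \eqref{ode} with the same $F$, and that it is reduced. In particular $\E_{\rm id}$ defines the variation we started from. So the metric $\mu_{\rm id}$, with its marked points, determines that variation.

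\pph{Lemma.}\label{rigid} \emph{Two reduced equations with the same $F$ and conjugate projective monodromy coincide.}

\pf Choose bases $w_1,w_2$ and $\tilde w_1,\tilde w_2$ with the same projective monodromy, and put $\Delta=w_1\tilde w_2-w_2\tilde w_1$. Both Wronskians are multiples of $F^{-1/2}$, so $\Delta^2$ is single valued. It is bounded at the simple roots, $o(z^{-2})$ at the double root $0$ if there is one, and $O(|z|^{-2}\log^4|z|)$ at infinity. Thus $z\Delta^2$ is entire and tends to zero. So $\Delta=0$, and the Schwarz maps agree. \qed

\medskip
We use the Ahlfors--Schwarz lemma in the following form (cf.\ \cite{Hei}).

\pph{Lemma.}\label{schwarz} \emph{Let $\mu,\mu'$ be conformal metrics of curvature $-1$ on the sphere, with finitely many cone points and cusps. Let $\Omega$ be the sphere, or a halfplane on whose boundary $\mu=\mu'$. Suppose that at each point of $\overline\Omega$ the angle of $\mu'$ is at least that of $\mu$. Then either $\mu'=\mu$, or $\mu'<\mu$ at all nonsingular points of $\Omega$.}

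\pf The function $h=\log(\mu'/\mu)$ is bounded above and satisfies $\Delta h=kh$ with $k>0$. So $\max(h,0)$ is bounded and subharmonic, and it extends across the singular points. On a halfplane it vanishes. On the sphere it is constant, and the equation excludes a positive constant. The strong maximum principle finishes the proof. \qed

\pph{Corollary.}\label{inj} \emph{If $F$ has four simple roots, then $K=\Q$. Otherwise the numbers $\theta_\sigma$ are distinct, and $\theta_\sigma<\theta_{\sigma'}$ implies $\mu_{\sigma'}<\mu_\sigma$.}

\smallskip
Indeed, $\mu_\sigma$ determines $\rho_\sigma$, and hence $\sigma$.

\pph{A normalization.}\label{norm} Let $S$ be the monodromy at a simple root $z_1$, and put $a=|\tr ST|$. We can normalize $f_\sigma$ so that $T$ acts by $\tau\mapsto\tau+1$ and $S$ by $\tau\mapsto-1/(\sigma(a^2)\tau)$. Only the identity commutes with both maps. Hence $\rho$ now takes values in $PGL_2(K)$, and $\rho_\sigma=\sigma\rho$.

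We recall two standard facts \cite[Chapters 3 and 8]{MR}. The field $K$ does not change on passing to a subgroup of finite index. Since the traces are integral, some subgroup of finite index lies in a torsion free congruence subgroup of $PSL_2(\mathcal O_K)$.

Rational coefficients enter through the next statement. For Galois conjugation of modular embeddings in general, see \cite{Ku}.

\pph{Proposition.}\label{cyc} \emph{If $F$ has a double root and $F,G\in\Q[z]$, then $a$ lies in a cyclotomic field.}

\pf By \ref{norm}, the tuple $(f_\sigma)$ maps a finite cover $Y$ of $\C\setminus\{0\}$, branched over the simple roots, to a Hilbert modular variety. The map is algebraic by Borel's theorem. So $(f_\sigma)$ is the period map of an abelian scheme $\A\to Y$ with real multiplication by $K$.

The equation $\E_\sigma$ is obtained algebraically from the $\sigma$-part of the de Rham cohomology of $\A$ and its Hodge line. Hence, for $\gamma\in\Aut\C$, the $\gamma\sigma$-component of the period map of $\A^\gamma$ is a Schwarz map of $\E_\sigma^\gamma$. This equation is reduced, with the same $F$ and the same $\theta_\sigma$.

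Let $\rho'$ be the monodromy of $\A^\gamma$. It is defined on a subgroup of finite index and has values in $PGL_2(K)$. The symmetric square of $\E_{\rm id}$ is isomorphic to a connection defined over $\Q$, so $\E_{\rm id}^\gamma$ has monodromy $\rho$. Thus $\gamma\rho'$ is conjugate to a restriction of $\rho$. Comparing trace fields gives $\gamma K=K$.

It follows that $\E_\sigma^\gamma$ and $\E_{\gamma\sigma\gamma^{-1}}$ have the same monodromy on a subgroup of finite index. By Zariski density they have the same monodromy on the whole group. They coincide by \ref{rigid}, so $\gamma\sigma\gamma^{-1}=\sigma$ by \ref{inj}. Therefore $K$ is abelian. After a change of basis over $K$ we have $\gamma\rho'=\rho$, and then the $\gamma\sigma$-component of the period map of $\A^\gamma$ is $f_\sigma$ itself.

Let $B$ be a fibre of $\A$ above $z_1$ whose period point is fixed by $S$. Its algebra of $K$-linear endomorphisms is the CM field $E=K(\sqrt{-a^2})$. Let $\Sigma$ be its CM type. Suppose $\gamma z_1=z_1$. Then $B^\gamma$ is a fibre of $\A^\gamma$ above $z_1$. By the last paragraph there is an isogeny $B^\gamma\to B$ that carries the action of $x\in K$ to the action of $\gamma x$. It induces an automorphism $\iota$ of $E$ extending $\gamma|_K$, and on tangent spaces it gives $\gamma\Sigma=\Sigma\iota$.

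For $\varphi\in\Sigma$, the embeddings $\gamma\varphi$ and $\varphi\iota$ lie in one CM type and agree on $K$, so they are equal. By complex conjugation, $\gamma\varphi=\varphi\iota$ for every embedding $\varphi$ of $E$. So $\gamma$ is central in the Galois group of the normal closure of $E$. As $z_1$ has degree at most 2, the centre has index at most 2. Hence the group is abelian. \qed

\section{D3 equations of geometric origin: the necessary condition.}

\pph{Small algebraic integers.}\label{small} We need two facts.

(K) Let $\xi$ be an irrational totally positive algebraic integer whose largest conjugate is less than 4. By Kronecker's theorem that conjugate is $2+2\cos(2\pi/n)$. For $n=5,7,8,9,10,11$ this is
$$2.618\ldots,\quad3.246\ldots,\quad3.414\ldots,\quad3.532\ldots,\quad3.618\ldots,\quad3.682\ldots$$
Such a $\xi$ is a unit or a prime element of $\Q(\xi)$. It is prime to 2 unless $n$ is a power of 2, and in that case $\xi^2\mid2$. The field $\Q(\xi)$ has conductor $n/2$ if $n\equiv2\pmod4$, and $n$ otherwise.

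(C) Let $\xi$ be a real cyclotomic integer whose conjugates all have absolute value less than $\sqrt5$. Then the largest of these absolute values is at most 2 or equals $(\sqrt3+\sqrt7)/2$. This is part of a theorem of Calegari, Morrison and Snyder \cite[Theorem 1.0.5]{CMS}.

\pph{Theorem.}\label{double} \emph{Consider the irreducible variations of geometric origin for which $F=z^2(z^2-2pz+r)$ is real, has three distinct roots, and has $p\ne0$.}
\begin{enumerate}
\item[(a)] \emph{If $F,G\in\Q[z]$, then $K=\Q$.}
\item[(b)] \emph{Those with $K=\Q$ form at most $20$ equivalence classes.}
\end{enumerate}

\pf By \ref{schwarz}, each $\mu_\sigma$ is invariant under complex conjugation. So the real intervals between singular points are geodesics. A hyperbolic disc with geodesic sides and angles less than $\pi$ develops onto a convex polygon. We develop the halfplane $\im z>0$ so that its two unbounded intervals go to the lines $\re\tau=0$ and $\re\tau=1$, reflecting the picture when convenient. Then $T$ is a translation by 2, and a half-turn $S$ about a point of height $h$ has $|\tr ST|=2/h$.

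All quantities below depend on $\sigma$. We write $\theta=\theta_\sigma$ and $\omega=2\cos\pi\theta$. A quantity $\xi$ is \emph{equivariant} if $\xi_{\rm id}\in K$ and $\xi_\sigma=\sigma(\xi_{\rm id})$. Any product of traces that does not depend on the choice of lifts to $SL_2$ is equivariant. A quantity is \emph{decreasing} if $\theta_\sigma<\theta_{\sigma'}$ implies $\xi_\sigma>\xi_{\sigma'}$. A decreasing equivariant quantity generates $K$. Its largest conjugate occurs at the embedding with least $\theta_\sigma$, which we mark by the subscript~$*$.

\Case{Case 1: the simple roots are not real.} We may assume $p>0$. The double cover of $\im z>0$ branched at the simple root is a centrally symmetric quadrilateral with angles $0,\pi\theta,0,\pi\theta$. Cutting along a diagonal gives a triangle with vertices $\infty$, $ih_0$, $1+ih_1$. Its two lower angles add up to $\pi\theta$, whence $h_0+h_1=\tan(\pi\theta/2)$.

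The simple root goes to a point $x+ih$ whose half-turn exchanges the lower vertices. This means $(ih_0-x)(1+ih_1-x)=-h^2$. So
$$xh_1=(1-x)h_0,\qquad h^2=4x(1-x)/\kappa,\qquad\text{where }\kappa=2+\omega .$$
Put $v=4x^2/h^2$ and $\tilde v=4(1-x)^2/h^2$. These equal $4\sinh^2$ of the distances from $x+ih$ to the two vertical lines. With $a=2/h$ we have
$$v\tilde v=\kappa^2,\qquad a^2=v+2\kappa+\tilde v .$$
The half-turns $S_\pm$ about $\pm x+ih$ satisfy $|\tr S_+S_-|=v+2$ and
$$\tr(S_+T)\tr(S_-T)\tr(S_+S_-)=-a^2(v+2).$$
So $v$ is an equivariant integer. The same holds for $\tilde v$, and therefore $\kappa$ is equivariant. By \ref{inj}, $K=\Q(\kappa)$.

By \ref{schwarz}, $\mu_\sigma(-\bar z)<\mu_\sigma(z)$ for $\re z>0$. Integrate this along the real axis, with the positive axis sent to $\re\tau=0$. For $\theta>0$ we get $h_0<h_1$. So $x<\frac12$, that is, $v<\kappa$, for every $\sigma$. For $\theta=0$ there is only one $\sigma$. Then $x=\frac12$ would give a symmetry forcing $p=0$, so we may again assume $v<\kappa$.

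Suppose $K\ne\Q$. Choose $\sigma$ with $\kappa=4\sin^2(\pi/n)$. If $v$ is rational, then $1\le v<\kappa$ gives $n=5$. If not, then (K) and $v\in K$ give $v=4\sin^2(\pi j/2n)$ with $0<j<n$, and $v<\kappa$ gives $j=1$. Hence $\kappa=v(4-v)$, and all conjugates of $v$ are less than 3. Thus $v=(3\pm\sqrt5)/2$, $n=5$ and $\tilde v=5$.

In either case the values of $\theta$ are $\frac15$ and $\frac35$, and one of $v,\tilde v$ is rational. But for $\theta=\frac15$ both perpendiculars from $x+ih$ to the vertical lines lie in the triangle. By \ref{inj}, both distances are strictly smaller for $\theta=\frac35$. This is a contradiction.

So $K=\Q$. The conditions $v<\kappa\le4$ and $v\mid\kappa^2$ leave $(v,\kappa)=(1,2)$, $(1,3)$, $(1,4)$, $(2,4)$. This gives at most \emph{four} classes.

\medskip
In the other two cases the halfplane becomes a convex quadrilateral $Q$ in the strip $0\le\re\tau\le1$. It is bounded below by two circular arcs, $C_0$ on the left and $C_1$ on the right. For $\theta<\theta'$, the identity of the $z$-plane gives a conformal map $\phi\colon Q\to Q'$ that preserves vertices. By \ref{inj} it strictly shortens hyperbolic lengths. The function $\arg\phi'$ is bounded and harmonic. It vanishes on the vertical sides, and on the arcs it is the difference of the tangent angles at corresponding points.

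Put $\gd d=\arctan\sinh d$. On a semicircular geodesic, the tangent at distance $d$ from the top makes the angle $\gd d$ with the horizontal. Conformal maps between quadrilaterals were used to obstruct modular embeddings by Ricker \cite{Ri}.

\Case{Case 2: the double root lies between the simple roots.} The arcs have centres $0,1$ and radii $R_0,R_1$, with $R_0^2+R_1^2+\omega R_0R_1=1$. Apply \ref{schwarz} to the reflection that exchanges the simple roots, and integrate along the unbounded intervals. This shows that $R_0-R_1$ is nonzero and has the same sign for every $\sigma$. We may assume $R_1<R_0$.

Put $s=2R_1/R_0\in(0,2)$ and $\tilde s=4/s$. The traces $a=2/R_0$ and $\tilde a=2/R_1$ satisfy
$$a^2=s^2+2\omega s+4,\qquad \tilde a^2=\tilde s^2+2\omega\tilde s+4 .$$
So $s$ and $\tilde s$ are algebraic integers, and $s^2\mid16$. The quantities $s^2=4a^2/\tilde a^2$, $s\omega$, $\xi=s(s+\omega)$ and $\tilde\xi=\tilde s(\tilde s+\omega)$ are equivariant. The arcs meet on the line $\re\tau=1-\xi/a^2$, so $\xi>0$.

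\step1{The quantities $\xi$ and $\tilde\xi$ are decreasing.} Let $\tau_1=1+iR_1$ be the right vertex. Then $\xi=2|\tau_1|^2/R_0^2-2$. Rescale $Q$ and $Q'$ so that both left arcs lie on the unit circle. We must show $|\phi(\tau_1)|<|\tau_1|$.

The function $H=\arg(\tau\phi'/\phi)$ vanishes on the left side and on $C_0$. The perpendicular from a point of $Q$ to the imaginary axis lies in $Q$. So $\phi$ reduces the distance to that axis, which means $\arg\phi(\tau)>\arg\tau$. It also reduces the distance along $C_1$ to its top $\tau_1$, so $\arg\phi'\le0$ on $C_1$. Hence $-\pi<H<0$ on $C_1$ and on the right side, and therefore inside $Q$.

It follows that $|\phi|$ increases along the arc $|\tau|=|\tau_1|$ from $\tau_1$ to $i|\tau_1|$. Since $\phi(i)=i$ and $\phi$ shortens lengths, $|\phi(i|\tau_1|)|<|\tau_1|$. This proves the claim for $\xi$. We did not use $R_1<R_0$, so it holds for $\tilde\xi$ too.

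\step2{If $K\ne\Q$, then $s^2\in\{1,2\}$.} By (K), $s_*(s_*+2)\ge\xi_*>2.618$. So $s_*>0.9$ and $\tilde\xi_*<28.8$. For every $\sigma$ we have $\omega>-s$, whence $\tilde s^2-4<\tilde\xi\le\tilde\xi_*$. Thus all conjugates of $4-s^2$ lie in $(0,3.52)$. By (K) and $s^2\mid16$, we get $s^2\in\{1,2,2\pm\sqrt2\}$. In the last case $s_*^2=2+\sqrt2$ and $\tilde\xi_*<10$, while another conjugate has $\tilde s^2-4>23$. This is impossible.

\step3{If $K\ne\Q$, then $a^2$ is $6\pm\sqrt5$, $6\pm2\sqrt2$ or $8\pm2\sqrt3$.} If $s=1$, then $\xi<3$ for all $\sigma$. So $\xi=(3\pm\sqrt5)/2$ and $a^2=6\pm\sqrt5$.

Let $s=\sqrt2$. Then $\eta=\sqrt2\,\omega$ is irrational, its conjugates exceed $-2$, and $a^2=6+2\eta$. Let $n$ be the order of $e^{i\pi\theta}$. If $8\nmid n$, the conjugates of $\eta$ come in opposite pairs. So all conjugates of $\omega^2$ are less than 2, and $\eta=\pm\sqrt2$.

If $n=8k$, the conjugates are $\varepsilon\left(\frac2j\right)2\sqrt2\cos(2\pi j/n)$, with $j$ prime to $n$ and a fixed sign $\varepsilon$. For even $k$, the choices $j=1$ and $j=1+n/2$ give opposite values of modulus greater than 2. So $k$ is odd. Moreover $\left(\frac2j\right)$ must be constant on the $j$ prime to $n$ with $0<j<k$. If $k>3$, then $j=1,k-2,k-4$ force $k\equiv3\pmod8$, and $j=k-8$ gives a contradiction. As $\eta$ is irrational, $k=3$ and $\eta=1\pm\sqrt3$.

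\smallskip
The norms of the numbers in (3) are $31$, $28$ and $52$. None is a square in the corresponding quadratic field, so $\Q(a)$ is not Galois. With \ref{cyc} this proves (a).

If $K=\Q$, then $s^2\in\{1,2\}$, $s\omega\in\Z$ and $\omega>-s$. So $(s,\omega)$ is $(1,0)$, $(1,1)$, $(1,2)$, $(\sqrt2,0)$ or $(\sqrt2,\sqrt2)$. This gives at most \emph{five} classes.

\Case{Case 3: the simple roots are real and lie on one side of the double root.} Let $C_0$ join the two simple roots. It has centre $0$, radius $R=2/a$ and hyperbolic length $\ell$. The arc $C_1$ is orthogonal to it, with centre $R\coth\ell$ and radius $R/\sinh\ell$. It meets $\re\tau=1$ at the angle $\pi\theta$. Put $u=2\cosh\ell$, $y=2\sinh\ell$ and $U=y^2=u^2-4$. The angle condition reads
\begin{equation}\label{rel}
ay=2(u+\omega).
\end{equation}
The arcs meet on the line $\re\tau=x_0=R\tanh\ell<1$. Define
$$\psi=\frac2{x_0}-2=\frac{2(u\omega+4)}U=\frac{2+\omega}{u-2}-\frac{2-\omega}{u+2}>0,\qquad g=\frac{y\psi}2 .$$
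From \eqref{rel} we obtain
\begin{equation}\label{g}
g^2=a^2+\omega^2-4,\qquad \tanh\frac\ell2=\frac{2+\omega}{a+g}.
\end{equation}
Up to sign, $u$ is the trace of a product of two half-turns. So $u,y,g$ are algebraic integers. By \eqref{rel}, the quantities $a^2,U,u\omega,\psi$ are equivariant.

\step1{The quantities $U$, $\psi$ and $a$ are decreasing.} For $U$ this says $\ell'<\ell$, which is clear. On $C_0$, the tangent angle at distance $d$ from the left end is $-\gd d$. On $C_1$ it is $\gd(d_0-d)$, where $\gd d_0=\frac\pi2-\gd\ell$. Passing to $Q'$ reduces $d$ and increases $d_0$. So $0<\arg\phi'<\pi$ on both arcs, and hence inside $Q$.

Therefore $\re\phi$ decreases along the vertical ray above the middle vertex. It starts at $x_0'$ and tends to $x_0$. Thus $x_0'>x_0$. This proves the claim for $\psi$ and for $a=2x_0^{-1}\tanh\ell$.

\smallskip
In steps (2)--(7) we assume $F,G\in\Q[z]$ and $K\ne\Q$, and derive a contradiction. The $\theta_\sigma$ have a common denominator $m$ in lowest terms, the order of the local monodromy. By \ref{inj}, $m\ge3$. The numbers $2\pm\omega$ behave as follows.
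\begin{itemize}
\item If $m$ is not a prime power, both are units.
\item If $m$ is a power of an odd prime $l$, one is a unit and the other generates the prime $\mathfrak l$ of $\Q(\omega)$ above $l$.
\item If $m$ is a power of 2, both are associates of $\omega$, and $\omega^{m/2}$ is an associate of 2.
\end{itemize}

\step2{Let $\nu$ be a valuation of $\overline\Q$ and $e=\nu(2-\omega)$. Above an odd prime, $\nu(u+2)\le2e$. Above $2$, with $\nu(2)=1$, we have $\nu(u+2)=\nu(u-2)\le1+e$. The same holds for $(-u,-\omega)$.} Suppose $\nu(u+2)>e$. Then $\nu(u+\omega)=e$, and \eqref{rel} gives $\nu(u+2)+\nu(u-2)\le2\nu(2)+2e$. This settles odd primes. Above 2 we have $e\le\frac12$, so the two valuations cannot both be at least 2. They are therefore equal, and the bound follows. If $\nu(u+2)\le e$, the assertions are immediate.

\step3{$K=\Q(\omega^2)$.} Otherwise, by \ref{inj}, the embeddings fall into pairs with angles $\theta$ and $1-\theta$. Let a bar denote the value at the paired embedding, so that $\bar\omega=-\omega$. Put
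$$Z=\frac{2-\omega}2\left[\Bigl(1-\frac4{u+2}\Bigr)\Bigl(1+\frac4{\bar u-2}\Bigr)-1\right]=\frac{2(2-\omega)(u-\bar u)}{(u+2)(\bar u-2)} .$$
A direct computation gives
$$\psi-\bar\psi=\frac{2(u+\bar u)}{(u-2)(\bar u+2)}\,(\omega-Z).$$
By (1), both $Z$ and $\omega-Z$ have the sign of $\omega$. Hence $0<Z(\omega-Z)\le\omega^2/4<1$ for every $\sigma$.

Choose $\sigma$ so that $2-\omega$ is prime to all odd primes. The bounds of (2) apply to both $u+2$ and $\bar u-2$. Expanding the bracket, we see that $Z$ is an algebraic integer.

A Galois conjugate of the triple $(\omega,u,-\bar u)$ is, up to a common sign, the triple of some embedding. Changing that sign amounts to passing to the paired embedding and exchanging the last two entries. Since $Z$ is symmetric in those entries, all conjugates of the integer $Z(\omega-Z)$ lie in $(0,1)$. This is impossible.

\smallskip
From now on we use repeatedly the inequality
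\begin{equation}\label{top}
\psi_*<4/(u_*-2).
\end{equation}

\step4{The ideal $(U)$ is not squarefree.} If it were, $U(\psi/2)^2=g^2$ would make $\psi/2$ an integer. Both $U$ and $\psi/2$ generate $K$. If $K\ne\Q(\sqrt5)$, then (K) gives $U_*>3.24$ and $\psi_*/2>3.24$, against \eqref{top}.

If $K=\Q(\sqrt5)$, then $\psi_*/2>2.618$ gives $U_*<3.64$. So $U=(3\pm\sqrt5)/2$ or $(5\pm\sqrt5)/2$, and $u^2$ has norm 29 or 41. The norm of $\omega^2$ is 1 or 5. This contradicts $u\omega\in K$.

\step5{$u_*>3$ and $\psi_*<4$.} By (3), \ref{cyc} and \eqref{rel}, $y$ is cyclotomic. If $U_*<5$, then (C) shows that $U_*<4$ or that $U$ is the unit $(5\pm\sqrt{21})/2$. Both contradict (4), the first by (K). As $U$ is irrational, $U_*>5$. Now apply \eqref{top}.

\step6{The number $m$ is a power of an odd prime, and $a/2$ is an integer of $K$.} First, $\psi$ is not an integer. If it were, (K) would apply to it, and we could use $U\psi^2=4g^2$ as follows. If $\psi$ is prime to 2, then $4\mid U$, so $U_*>10.4$ and $\psi_*<2.3$. Otherwise $\psi^2\mid2$, $2\mid U$ and $K\ne\Q(\sqrt5)$, so $U_*>6.49$ and $\psi_*<3.24$. Both conclusions contradict (K).

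Next, $\nu(U)\le2$ for $\nu$ above 2, so $\psi$ is integral there. This follows from (2) unless $m$ is a power of 2. In that case $\omega^2$ is a uniformizer of $K$ and $u\omega\in K$. So $\nu(u)$ is an odd multiple of $2/m$. Hence $\nu(u)\ne1$ and $\nu(u\pm2)\le1$.

Thus $\psi$ fails to be integral at an odd prime. By (2), $m$ is a power of an odd prime $l$, and the odd part of $(U)$ is $\mathfrak l^2$. Now $\omega,u\in K$, and 2 is unramified in $K$. So above 2 we have $\nu(u+2)\in\{0,1\}$, and $\nu(U)$ is even.

Suppose $y\notin K$. The real abelian field $K(y)$ is unramified over $K$ outside 2. So its inertia field at $l$ is a real quadratic field ramified only at 2, namely $\Q(\sqrt2)$. Then $2U$ is a square in $K$, although $\nu(2U)$ is odd. Therefore $y\in K$.

Now the unit $\lambda=e^\ell$ lies in $K$, and $u+2=(\lambda+1)^2/\lambda$ has even valuations. So $y$ is prime to 2. As $a$ is an integer, $a/2=(u+\omega)/y$ is an integer of $K$.

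\step7{Conclusion.} Put $b=a/2$. It generates $K$, and $b_*^2<(u_*+2)/(u_*-2)<5$. By (C), its conjugates are the numbers $2\cos(2\pi j/m)$ with $j$ prime to $m$, or their negatives. Choose $\sigma$ for which $b$ is smallest, so that $b=2\sin(\pi/2m)$. Here $m\ge5$.

Since $g^2>0$, we have $\sin\pi\theta<b<\sin(2\pi/m)$. So $\omega=\pm2\cos(\pi/m)=\pm(2-b^2)$, and \eqref{g} gives $g=b^2$. The plus sign would give $\tanh(\ell/2)=(2-b)/b>1$. With the minus sign we find $e^\ell=1+b$, and
$$y=\frac{b(2+b)}{1+b},\qquad \frac\psi2=\frac{b(1+b)}{2+b}.$$
All conjugates of $\psi/2$ lie in $(0,2)$. So all conjugates of $b$ lie in $(-1.57,-1)\cup(0,2)$. Apply (K) to $2-b$. The conjugates of $b$ are then $-2\cos(2\pi j/n)$ with $n\in\{5,7,9\}$. For $n=5$ and $n=9$, one of them lies in $(-1,0)$.

For $n=7$, two of the embeddings have $(a/2,y)=(1.24\ldots,3.80\ldots)$ and $(1.80\ldots,2.44\ldots)$. This contradicts (1), and (a) is proved.

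\smallskip
Finally let $K=\Q$. Then $U\mid4(u+\omega)^2$ in $\Z$, and $u\omega>-4$. For $\omega=0$ we get $U\mid16$, with five solutions. For $\omega=2$ we get $u\in\Z$ and $u-2\mid16$, with five more.

Otherwise $\omega=\pm\sqrt d$ and $u=k\sqrt d>2$, with $d\in\{1,2,3\}$ and $k\in\Z$. The minus sign forces $(d,k)=(1,3)$, which fails because $5\nmid16$. For the plus sign we cancel the factors prime to the divisor. For $d=1,2,3$ this leaves $k+2\mid4$, $k^2-2\mid4$ and $3k^2-4\mid4$ respectively. Only $(d,k)=(2,2)$ survives. This gives at most \emph{eleven} classes.

The total is $4+5+11=20$. \qed

\pph{Proposition.}\label{simple} \emph{With complex coefficients allowed, the irreducible variations of geometric origin for which $F$ has four simple roots form at most $13$ equivalence classes.}

\pf By \ref{hodge}, \ref{inj} and \ref{norm}, the orbifold with four points of order 2 and one cusp is uniformized by a group commensurable with $PSL_2(\Z)$. By Helling's theorem \cite{Hel}, such a group is conjugate into $\Gamma_0(N)^+$ for a squarefree $N$, where $+$ means that all Atkin--Lehner involutions are adjoined.

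The latter group has one cusp and Euler characteristic $-\frac16\prod_{l\mid N}\frac{l+1}2$, the product being over primes. Ours has Euler characteristic $-1$. So $N$ is one of $1,2,3,5,6,11,14,15$, and the index is respectively $6,4,3,2,2,1,1,1$. The covering is a polynomial of that degree, branched only over elliptic points.

For $N=1,2,3$ there is an elliptic point of order $3,4,6$ respectively, and the points above it must have order 1 or 2. Up to affine changes, the polynomial is then $(z^2-1)^3$ for $N=1$, $z^4$ or $(z^2-1)^2$ for $N=2$, and $z^3$ for $N=3$. For $N=5,6$ the double cover is branched at one of three points of order 2. The total is at most $1+2+1+3+3+1+1+1=13$. \qed

\section{D3 equations of geometric origin: the operators.}

A modular operator is irreducible and of geometric origin. Indeed, on a finite cover its variation is the symmetric square of that of a nonconstant family of elliptic curves.

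\pph{The known operators.} In table \ref{t1}, the six entries with $\theta=0$ and the six with $\theta=\frac12$ arise from Zagier's modular equations \cite{Za} by identities of Clausen type. The entries $(6,2,-64)$, $(14,6,192)$ and $(13,4,-27)$ are Cooper's. Modular parametrizations are given in \cite{AvSZ,Co1} and \cite[\S\S2--4]{Co2}.

The first line of table \ref{t2} is obtained from $L(p,q,r;\frac12)$ by $t\mapsto t^2$. The next three lines are modular by \cite[\S5]{Go}, and the last two by \cite{Ga}.

\pph{The sixteenth operator.} Define $\tau(z)$ by
$$j(\tau)=\tfrac14z(16-z)^3=1728-\tfrac14(z-4)^2(z^2-40z+432).$$
Its exponent difference is $\frac13$ at $0$, $\frac12$ at the roots of $z^2-40z+432$, and $0$ at infinity. Elsewhere it is unramified. So it is a Schwarz map of $L(20,q,432;\frac13)$ for some $q$. The analytic solution $\Phi=1+qt+\dots$ is proportional to $zF^{-1/2}\,dz/d\tau$. The classical expansion of $\sqrt{E_4}$ in $1/j$ then gives
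$$\Phi=\frac1{\sqrt{1-16t}}\sum_{n\ge0}\frac{(6n)!}{(3n)!\,n!^3}\left(\frac{-4t^4}{(1-16t)^3}\right)^{n}.$$
Hence $q=8$. The coefficients $1,8,96,1280,17440,\dots$ of $\Phi$ are integers.

\pph{Six irrational classes.}\label{irr} The operator $L(22,6,-16;\frac12)$ uniformizes $\Gamma_0(5)^+$, with elliptic points $0$ and $22\pm10\sqrt5$. Send $0$ and one other elliptic point to $\pm1$ by an affine map. Up to sign, the third goes to $c=124\pm55\sqrt5$.

Taking $c$ as the double root gives two real modular operators with $\theta=\frac12$ and $p^2/r=c^2/(c^2-1)$. Pulling back the Schwarz map along $z\mapsto(z+z^{-1})/2$ gives two with $\theta=0$ and $p^2/r=c^2$. Applying $t\mapsto t^2$ to the first pair gives two with four simple roots and $F=z^4-2pz^2+r$.

In each case $p^2/r$ is an affine invariant of $F$, and it is irrational. So none of the six is equivalent to an operator over $\Q$.

\pph{Proof of Theorem \ref{main}.} The operators in (iii) are modular by the above. They are pairwise inequivalent, as the configurations of the roots of $F$ show.

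In (i), equation \eqref{ode} is a Gauss equation with rational exponents, twisted by a character of finite order. It is of geometric origin by Euler's integral. In (ii) it is the pullback of such an equation under $z\mapsto z^2$. Symmetric squares and pullbacks preserve geometric origin.

Conversely, take an irreducible D3 variation of geometric origin. It is regular with rational exponents, and by irreducibility $F$ has at least two distinct roots. If $F$ has exactly two, we are in (i).

Suppose $F$ has three. If $p=0$, then $\mu_{\rm id}$ is invariant under $z\mapsto-z$ by \ref{schwarz}. So $\E_{\rm id}$ is invariant as well, and we are in (ii). If $p\ne0$, Theorem \ref{double} places the variation among at most 20 classes. Modular operators have $K=\Q$, so table \ref{t1} and \ref{irr} supply $16+4$ of these classes. These are therefore all of them, and only the first 16 are rational.

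If $F$ has four distinct roots, table \ref{t2} and \ref{irr} supply $11+2$ classes. By \ref{simple} there are no others. \qed

\pph{Corollary.} \emph{Let $p,q,r,\theta^2$ be rational, with $r(p^2-r)\ne0$ and $0\le\theta<1$. Then $L(p,q,r;\theta)$ is irreducible and of geometric origin if and only if $p=q=0$, or $(\lambda p,\lambda q,\lambda^2r)$ appears in row $\theta$ of table \ref{t1} for some $\lambda\ne0$.}

\smallskip
This follows from the theorem, since by \ref{rigid} a reduced operator is determined by its variation.

\section{Further questions.}

\pph{Irrational coefficients.} The definition of D3 in \cite{Go} requires rational $a_{ij}$, and Theorem \ref{main} is complete in that setting. With complex coefficients and four simple roots, we have shown that there are exactly 13 classes. With a double root we used a real structure and Proposition \ref{cyc}. We do not know whether further geometric variations appear over larger number fields.

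\pph{Global nilpotence.} Global nilpotence is expected to imply geometric origin \cite[\S1]{Go}. If it does, Theorem \ref{main} lists all irreducible globally nilpotent D3 variations. We have not proved this, since our argument needs a Hodge structure on every Galois conjugate of the monodromy.

\end{document}
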